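\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\QED}{$\Box$}
\newcommand{\w}{{\rm w}}
\newcommand{\mw}{{\rm \dot w}}
\newcommand{\mZ}{\dot Z}

\begin{document}

\title{The $\frac{13}{28}$-Bound for Zero Forcing in Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color some vertices of a graph $G$ blue, and repeatedly let a blue vertex with exactly one non-blue neighbor turn that neighbor blue. The zero forcing number $Z(G)$ is the smallest number of initial blue vertices from which all of $G$ becomes blue. In 2015, Amos, Caro, Davila and Pepper proved that $Z(G) \le \frac{1}{2}n+1$ for every connected graph $G$ of order~$n$ and maximum degree~$3$. Gentner and Rautenbach conjectured the bound $\frac{1}{3}n+2$. Gir\~ao, M\'esz\'aros and Smith refuted this with graphs satisfying $Z(G) \ge \frac{4}{9}n$, and left open the optimal constant, which lies between $\frac{4}{9}$ and $\frac{1}{2}$. We show that this constant is $\frac{13}{28}$. More precisely, every connected subcubic graph $G$ of order~$n$ other than $K_4$ and $K_{3,3}$ satisfies $Z(G) \le \frac{1}{28}(13n+22)$, and infinitely many cubic graphs attain equality. The same bound is sharp for the maximum nullity. The proof adapts the weighted marked graphs that Dorbec and Henning introduced for domination in cubic graphs.
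\end{abstract}

\section{Introduction}

Let some vertices of a graph $G$ be blue. A blue vertex $u$ with exactly one non-blue neighbor $v$ may \emph{force} $v$, which then becomes blue. The \emph{closure} of a set $S \subseteq V(G)$ is the set of vertices that are blue once no further force is possible, when initially just the vertices of $S$ are blue. It does not depend on the order of the forces. If the closure of $S$ is $V(G)$, then $S$ is a \emph{zero forcing set}. The \emph{zero forcing number} $Z(G)$ is the smallest size of such a set.

This parameter was introduced in~\cite{AIM08} as an upper bound on the \emph{maximum nullity} $M(G)$. The latter is the largest nullity of a real symmetric matrix, indexed by $V(G)$, whose nonzero off-diagonal entries correspond exactly to the edges of $G$. The same process arose independently in quantum control~\cite{BuGi07}. We refer to the book~\cite{HoLiSh22} for an account of the subject.

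A basic extremal question is how large $Z(G)$ can be for a connected graph of given order and maximum degree. The standard bound is due to Amos, Caro, Davila and Pepper.

\begin{theorem}{\rm (\cite{AmCaDaPe15})}
\label{t:ACDP}
If $G$ is a connected graph of order~$n$ and maximum degree $\Delta \ge 2$, then
\[
Z(G) \le \frac{(\Delta-2)n+2}{\Delta-1}.
\]
\end{theorem}

For $\Delta=2$ the graph is a path or a cycle, so the first case of interest is $\Delta=3$, where the bound reads $\frac{1}{2}n+1$. Gentner and Rautenbach~\cite{GeRa18} removed the additive term in Theorem~\ref{t:ACDP} for $\Delta \ge 3$, apart from a short list of exceptional graphs. For connected subcubic graphs of girth at least~$5$, they obtained a bound of the form $\frac{1}{2}n-\Omega(n/\log n)$. Later, Bre\v{s}ar and Brezovnik~\cite{BrBr21} determined the connected cubic graphs with $Z(G)=\frac{1}{2}n$. None of these results lowers the coefficient~$\frac{1}{2}$, although Gentner and Rautenbach expected a much smaller one.

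\begin{conjecture}{\rm (\cite{GeRa18})}
\label{conj:GR}
If $G$ is a connected graph of order~$n$ and maximum degree~$3$, then $Z(G) \le \frac{1}{3}n+2$.
\end{conjecture}

Gir\~ao, M\'esz\'aros and Smith disproved Conjecture~\ref{conj:GR}, using binary trees whose leaves are replaced by subdivided copies of $K_4$.

\begin{theorem}{\rm (\cite{GiMeSm18})}
\label{t:GMS}
There are connected graphs $G$ of maximum degree~$3$ and arbitrarily large order~$n$ with $Z(G) \ge \frac{4}{9}n$.
\end{theorem}

Let $z_\Delta$ be the limit superior, as $n \to \infty$, of the largest value of $Z(G)/n$ over all connected graphs $G$ of order~$n$ and maximum degree at most~$\Delta$. Theorems~\ref{t:ACDP} and~\ref{t:GMS} give
\[
\frac{4}{9} \le z_3 \le \frac{1}{2}.
\]
To our knowledge, neither estimate has been improved, and the following problem has remained open.

\begin{problem}{\rm (\cite{GiMeSm18})}
\label{prob:z}
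Determine $z_3$.
\end{problem}

\section{Main results}
\label{S:results}

We solve Problem~\ref{prob:z}. The answer is neither of the two known estimates, and we obtain it together with the best additive constant.

\begin{theorem}
\label{t:upper}
If $G \notin \{K_4,K_{3,3}\}$ is a connected subcubic graph of order~$n$, then
\[
Z(G) \le \frac{13n+22}{28}.
\]
\end{theorem}

\begin{theorem}
\label{t:lower}
For every integer $k \ge 0$, there is a connected cubic graph $G_k$ of order $n=28k+22$ with
\[
M(G_k)=Z(G_k)=13k+11=\frac{13n+22}{28}.
\]
\end{theorem}

The two exceptions in Theorem~\ref{t:upper} are necessary, since $Z(K_4)=3$ and $Z(K_{3,3})=4$. The two theorems have the following consequence.

\begin{corollary}
\label{c:z}
$z_3=\frac{13}{28}$. The constant is the same if only cubic graphs are considered, and also if $Z(G)$ is replaced by $M(G)$.
\end{corollary}

Our method comes from the work of Dorbec and Henning~\cite{DoHe24} on the $\frac{1}{3}$-conjectures for domination in cubic graphs. It was also used by Cheng, Shen and Zhang~\cite{ChShZh26} to complete the proof of Verstraete's conjecture. The idea is to prove a stronger inequality, in which marks record the vertices that have already been dealt with and each vertex has a weight depending on its degree. A configuration is excluded from a smallest counterexample if removing it releases enough weight to pay for the vertices selected.

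In our setting the marked vertices are the blue ones. Two new features are needed. A marked neighbor lowers the weight of a vertex, unless that vertex is a leaf, in which case it raises the weight. In addition, triangles have negative weight, which allows us to exchange a copy of $K_{2,3}$ for a triangle.

We also use two older ideas. Growing the blue set greedily from its boundary is the approach of~\cite{CaPe15,GeRa18}. Amortizing a greedy process against a count of its boundary goes back at least to the ``dead leaves'' method for spanning trees; see~\cite{KlWe91}.

\section{Notation}

All graphs are finite and simple. A graph is \emph{subcubic} if no vertex has degree above~$3$, and \emph{cubic} if all degrees equal~$3$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex~$v$. For a vertex set $U$, we let $\deg_U(v)=|N(v)\cap U|$, and $e(U)$ is the number of edges of the induced subgraph $G[U]$. The number of vertices of degree~$i$ in $G$ is $n_i(G)$, and $\tau(G)$ is the maximum number of pairwise vertex-disjoint triangles in $G$.

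A \emph{leaf} is a vertex of degree~$1$, and its neighbor is a \emph{support vertex}. Distinct vertices $x$ and $y$ are \emph{twins} if $N(x)\setminus\{y\}=N(y)\setminus\{x\}$. Twins may or may not be adjacent. We call this set their \emph{common neighborhood}.

\section{Statement of the main theorem}

The \emph{weight} of a subcubic graph $G$ is
\[
\w(G)=6n_0(G)+7n_1(G)+12n_2(G)+13n_3(G)-2\tau(G).
\]
Since $\w(G)\le 13|V(G)|$, Theorem~\ref{t:upper} is a consequence of the following statement.

\begin{theorem}
\label{t:main}
If $G \notin \{K_4,K_{3,3}\}$ is a connected subcubic graph, then
\[
28Z(G) \le \w(G)+22.
\]
\end{theorem}

Call a graph \emph{reduced} if it is connected and subcubic, has at least two vertices, has no twins, and all its support vertices have degree~$3$. In a reduced graph, every support vertex is adjacent to exactly one leaf. Moreover, the triangles are pairwise vertex-disjoint: two triangles with a common vertex would share an edge, and the ends of that edge would be twins.

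Let $G$ be a reduced graph. A \emph{marking} of $G$ is a set $B \subseteq V(G)$, whose elements are called \emph{marked}, with the following two properties.
\begin{enumerate}
\item[(M1)] Every marked vertex has a marked neighbor.
\item[(M2)] No marked vertex has exactly one unmarked neighbor.
\end{enumerate}
Thus every marked vertex has either no unmarked neighbor or exactly two. The \emph{marked zero forcing number} $\mZ(B)$ is the smallest size of a set $S$ such that $B\cup S$ is a zero forcing set of $G$. Let $U=V(G)\setminus B$, and for $v \in U$ let
\[
\mw_B(v)=
\begin{cases}
10+\deg_U(v) & \text{if $v$ is not a leaf of $G$,}\\
7 & \text{if $v$ is a leaf whose neighbor is unmarked,}\\
14 & \text{if $v$ is a leaf whose neighbor is marked.}
\end{cases}
\]
Let $t(B)$ be the number of triangles of $G$ with at least two unmarked vertices. The \emph{weight} of the marking is
\[
\mw(B)=\sum_{v\in U}\mw_B(v)-2t(B).
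\]
For the empty marking we have $\mZ(\emptyset)=Z(G)$ and $\mw(\emptyset)=\w(G)$. The core of the proof of Theorem~\ref{t:main} is the following inequality for markings.

\begin{theorem}
\label{t:marked}
If $B$ is a nonempty marking of a reduced graph $G$, then
\[
28\mZ(B)\le \mw(B).
\]
If in addition $G$ is cubic and $B\ne V(G)$, then $28\mZ(B)\le \mw(B)-12$.
\end{theorem}

\section{Proof of the main theorem}

We first show that a smallest counterexample to Theorem~\ref{t:main} is reduced. We then estimate the weight released when a marking is extended, and use this estimate to prove Theorem~\ref{t:marked}. Finally, we choose the first marked vertices.

\subsection{Two replacements}

In both lemmas below we fix a sequence of forces that colors the smaller graph, and we repeat it in the larger graph. A force whose target is already blue is skipped.

\begin{lemma}
\label{l:twins}
Let $x$ and $y$ be twins in a subcubic graph $F$, and suppose that their common neighborhood $T$ is nonempty and independent. Let $H$ be obtained from $F-\{x,y\}$ by making $T$ a clique. Then $H$ is subcubic and $Z(F)\le Z(H)+1$.
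\end{lemma}
\proof
Each vertex of $T$ loses two neighbors and gains at most two, so $H$ is subcubic. Each vertex of $T$ has at most one neighbor outside $T\cup\{x,y\}$, which we call its \emph{outer neighbor}. The vertices of $H$ outside $T$ have the same neighbors in $F$ as in $H$. Let $S$ be a minimum zero forcing set of $H$.

Suppose first that $T\subseteq S$. Choose $t\in T$, and start in $F$ from $(S\setminus\{t\})\cup\{x,y\}$. The vertex $x$ forces $t$. Now $S\cup\{x,y\}$ is blue, and every force of $H$ can be repeated in $F$.

Suppose now that $T\not\subseteq S$, and start in $F$ from $S\cup\{y\}$. We maintain that every vertex that is blue in $H$ is blue in $F$, and that $x$ is blue in $F$ as soon as some vertex of $T$ has been forced in $H$. Consider the next force in $H$, say $u$ forces $v$.
\begin{itemize}
\item If $u\notin T$, then the force is valid in $F$. If moreover $v\in T$, then $u$ is the outer neighbor of $v$, and so $v$ can next force $x$.
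\item If $u,v\in T$, then $T\setminus\{v\}$ is blue, and so is the outer neighbor of $u$ if there is one. In $F$, the vertex $u$ forces $x$, and then $x$ forces $v$.
\item If $u\in T$ and $v\notin T$, then all of $T$ is blue in $H$. Since $T\not\subseteq S$, some vertex of $T$ has already been forced. Hence $x$ is blue, and $u$ forces $v$ in $F$.
\end{itemize}
At the end, all vertices of $F$ are blue.~\QED

\begin{lemma}
\label{l:contract}
Let $p$ and $q$ be adjacent vertices of degree~$2$ in a graph $F$, whose other neighbors $p'$ and $q'$ are distinct. If $H$ is obtained by contracting the edge $pq$ to a vertex $z$, then $Z(F)\le Z(H)$.
\end{lemma}
\proof
Let $S$ be a minimum zero forcing set of $H$. If $z\notin S$, we may assume that $p'$ forces $z$, and we start in $F$ from $S$. None of $z$, $p'$ and $q'$ performs an earlier force, so the earlier forces are valid in $F$. Then $p'$ forces $p$, and $p$ forces $q$.

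If $z\in S$, we may assume that $p'$ is blue no later than $q'$, and we start in $F$ from $(S\setminus\{z\})\cup\{p\}$. Until $p'$ is blue, none of $z$, $p'$ and $q'$ performs a force. As soon as $p'$ is blue, $p$ forces $q$.

In both cases $p'$, $p$ and $q$ are now blue. The remaining forces can be repeated in $F$, with $q$ in the role of $z$.~\QED

\subsection{A smallest counterexample is reduced}
\label{S:reduced}

Suppose that Theorem~\ref{t:main} is false, and let $G$ be a counterexample of minimum order.

\begin{fact}
\label{fact1}
Let $H\notin\{K_4,K_{3,3}\}$ be a connected subcubic graph with fewer vertices than $G$. If $Z(G)\le Z(H)+\alpha$, then $\w(G)-\w(H)<28\alpha$.
\end{fact}
\proof
Otherwise $28Z(G)\le \w(H)+22+28\alpha\le \w(G)+22$.~\smallqed

\medskip
Every graph to which we apply Fact~\ref{fact1} is clearly connected. Except in Claim~\ref{c:three}, it also has a vertex of degree at most~$2$, and so it is neither $K_4$ nor $K_{3,3}$.

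\begin{claim}
\label{c:small}
The graph $G$ is none of $K_1$, $K_2$, $P_3$, $K_3$ and $K_4-e$.
\end{claim}
\proof
For these graphs the pair $(Z,\w)$ equals $(1,6)$, $(1,14)$, $(1,26)$, $(2,34)$ and $(2,48)$, respectively. Each pair satisfies $28Z\le \w+22$.~\smallqed

\begin{claim}
\label{c:support}
Every support vertex of $G$ has degree~$3$.
\end{claim}
\proof
Since $G\ne K_2$, no support vertex has degree~$1$. Suppose that a leaf $\ell$ has a neighbor $u$ of degree~$2$. Let $H=G-\ell$, and let $S$ be a minimum zero forcing set of $H$. If $u\in S$, then $(S\setminus\{u\})\cup\{\ell\}$ is a zero forcing set of $G$. If $u\notin S$, then $u$ is forced by its only neighbor in $H$ and performs no force there. So all forces of $H$ are valid in $G$, and finally $u$ forces $\ell$. Hence $Z(G)\le Z(H)$. As $\w(G)-\w(H)=12$, this contradicts Fact~\ref{fact1}.~\smallqed

\begin{claim}
\label{c:one}
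No twins of $G$ have a common neighborhood of size at most~$1$.
\end{claim}
\proof
Let $x$ and $y$ be such twins. By Claim~\ref{c:small}, their common neighborhood consists of one vertex $t$, and $t$ has a third neighbor $t'$.

If $x$ and $y$ are adjacent, let $H=G-\{x,y\}$. Lemma~\ref{l:twins} gives $Z(G)\le Z(H)+1$. The vertex $t$ becomes a leaf and $\tau(H)=\tau(G)-1$, so
\[
\w(G)-\w(H)=2\times 12+(13-7)-2=28.
\]

If $x$ and $y$ are not adjacent, they are leaves. Let $H=G-\{x,y,t\}$, and add $x$ to a minimum zero forcing set of $H$. Then $x$ forces $t$, the forces of $H$ are repeated, and finally $t$ forces $y$. Thus $Z(G)\le Z(H)+1$. The weight of $t'$ drops by at least~$1$ and $\tau$ is unchanged, so
\[
\w(G)-\w(H)\ge 2\times 7+13+1=28.
\]
Both cases contradict Fact~\ref{fact1}.~\smallqed

\begin{claim}
\label{c:two}
No twins of $G$ have a common neighborhood of size~$2$.
\end{claim}
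\proof
Let $x$ and $y$ be twins with common neighborhood $\{p,q\}$. The vertices $p$ and $q$ are not adjacent, since $G$ is neither $K_4$ nor $K_4-e$. Let $H$ be obtained from $G-\{x,y\}$ by adding the edge $pq$. By Lemma~\ref{l:twins}, $Z(G)\le Z(H)+1$.

Let $R=G-\{x,y,p,q\}$. If $x$ and $y$ are adjacent, they have weight~$13$ each and $\tau(G)=\tau(R)+1$. Otherwise, they have weight~$12$ each and $\tau(G)=\tau(R)$. In both cases,
\[
\w(G)-\w(H)=24+\delta_p+\delta_q+2\bigl(\tau(H)-\tau(R)\bigr),
\]
where $\delta_v$ is the drop in the weight of $v$. Here $\delta_v=1$ if $v$ has degree~$3$ in $G$, and $\delta_v=5$ if $v$ has degree~$2$ in $G$. Also $\tau(H)\ge\tau(R)$. By Fact~\ref{fact1}, therefore, $p$ and $q$ both have degree~$3$ in $G$, and $\tau(H)=\tau(R)$.

Let $p'$ and $q'$ be the third neighbors of $p$ and $q$. If $p'=q'$, then this vertex lies in no triangle of $R$, and the triangle $pqp'$ gives $\tau(H)>\tau(R)$. Hence $p'\ne q'$. Let $H'$ be obtained from $H$ by contracting $pq$. By Lemma~\ref{l:contract}, $Z(G)\le Z(H')+1$. The contraction removes one vertex of degree~$2$ and destroys no triangle, so $\w(G)-\w(H')\ge 26+12$. This contradicts Fact~\ref{fact1}.~\smallqed

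\begin{claim}
\label{c:three}
No twins of $G$ have a common neighborhood of size~$3$.
\end{claim}
\proof
Let $x$ and $y$ be twins whose common neighborhood $T$ has size~$3$. Two adjacent vertices of $T$ would be twins with common neighborhood $\{x,y\}$, contrary to Claim~\ref{c:two}. So $T$ is independent, and no triangle of $G$ meets $T\cup\{x,y\}$.

Let $H$ be obtained from $G-\{x,y\}$ by making $T$ a triangle. Then $H\ne K_{3,3}$, because $H$ contains a triangle, and $H\ne K_4$, because $G\ne K_{3,3}$. By Lemma~\ref{l:twins}, $Z(G)\le Z(H)+1$. Every vertex of $H$ keeps its degree and $\tau(H)\ge\tau(G)+1$, so $\w(G)-\w(H)\ge 2\times 13+2=28$. This contradicts Fact~\ref{fact1}.~\smallqed

\medskip
By Claims~\ref{c:small}--\ref{c:three}, the graph $G$ is reduced.

\subsection{Extending a marking}
\label{S:gain}

In this subsection and the next, $G$ may be any reduced graph. Let $B$ be a marking of $G$, possibly empty, and let $U=V(G)\setminus B$. For a set $S\subseteq U$, let $B'$ be the closure of $B\cup S$, and let $K=B'\setminus B$. We call $S$ \emph{admissible} if it contains no support vertex and each of its vertices has a neighbor in $B'$. In this case $B'$ is a marking, and
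\begin{equation}
\label{e:step}
\mZ(B)\le \mZ(B')+|S|.
\end{equation}
The \emph{gain} of $S$ is $g=\mw(B)-\mw(B')$.

To compute the gain, let $\lambda_0$ and $\lambda_1$ count the unmarked leaves whose neighbor is unmarked and marked, respectively. The definition of the weight can be rewritten as
\begin{equation}
\label{e:weight}
\mw(B)=10|U|+2e(U)-2t(B)-4\lambda_0+4\lambda_1.
\end{equation}
Let $\mu$ be the number of edges of $G[U]$ with an end in $K$. Call a triangle \emph{lost} if it is counted by $t(B)$ but not by $t(B')$, and let $\theta$ be the number of lost triangles. If $G$ has no leaf, then
\begin{equation}
\label{e:noleaf}
g=10|K|+2(\mu-\theta).
\end{equation}
Call an edge counted by $\mu$ \emph{free} if it lies in no lost triangle. Every lost triangle contains an edge counted by $\mu$, and the triangles are disjoint. Hence $\mu-\theta$ is at least the number of free edges.

We now partition $K$ into \emph{units}. A vertex is \emph{ordinary} if it is neither a leaf nor a support vertex. For an ordinary vertex $v\in K$, let $f(v)$ be the number of free edges joining $v$ to vertices outside $B'$. A support vertex in $K$ is \emph{stranded} if its leaf is not in $B'$. The units and their \emph{values} are given in Table~\ref{table:units}.

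\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|}
\hline
Unit & Value \\ \hline
an ordinary vertex $v$ & $10+2f(v)$ \\
a leaf whose neighbor is in $B$ & $14$ \\
a support vertex together with its leaf, both in $K$ & $18$ \\
a stranded support vertex with a neighbor in $B$ & $6$ \\
a stranded support vertex with no neighbor in $B$ & $8$ \\ \hline
\end{tabular}
\end{center}
\caption{The units of $K$ and their values}
\label{table:units}
\end{table}

Property (M1), applied to $B$ and to $B'$, shows that the units partition $K$. Indeed, the neighbor of a leaf in $K$ lies in $B'$, and the leaf of a support vertex in $K$ does not lie in $B$.

\begin{claim}
\label{c:gain}
The gain of an admissible set is at least the sum of the values of the units.
\end{claim}
\proof
By~(\ref{e:weight}), the gain is at least $10|K|$, plus twice the number of free edges, plus the drop in $-4\lambda_0+4\lambda_1$. The status of a leaf changes only if the leaf or its neighbor belongs to $K$. We distribute these terms among the units.

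An ordinary vertex $v$ receives $10$, together with $2$ for each of the edges counted by $f(v)$. A leaf whose neighbor is in $B$ was counted by $\lambda_1$, and so it receives $10+4=14$. A support vertex together with its leaf receives $20$ for the two vertices, $2$ for the free edge between them, and $-4$ because the leaf was counted by $\lambda_0$. The total is~$18$.

Let $s$ be a stranded support vertex. Since $s\notin S$, it was forced by a neighbor $u$. By (M2), the vertex $s$ has two neighbors outside $B'$, namely its leaf $\ell$ and another vertex $s'$. When $u$ forced $s$, the vertex $s'$ was not blue, so $u$ and $s'$ are not adjacent. Thus $s$ lies in no triangle, and the edges $s\ell$ and $ss'$ are free. The leaf $\ell$ passes from $\lambda_0$ to $\lambda_1$, which contributes $-8$. Therefore $s$ receives $10+4-8=6$. If $s$ has no neighbor in $B$, then $u\in K$, and $s$ receives $2$ more for the free edge $us$.

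No edge is used twice. An edge leaving $B'$ is assigned only to its end in $K$. An edge $us$ as above is assigned only to the vertex $s$ that is forced along it, and it is not incident with a leaf.~\smallqed

\subsection{Proof of Theorem~\ref{t:marked}}

\begin{claim}
\label{c:move}
Let $B$ be a marking with $\emptyset\ne B\ne V(G)$. Then there is an admissible set of size~$1$ with gain $g\ge 28$. If $G$ is cubic and $B'=V(G)$, then $g\ge 40$.
\end{claim}
\proof
We distinguish two cases.

\smallskip
\emph{Case~1. Some unmarked support vertex $x$ has a marked neighbor $a$.} Let $\ell$ be the leaf adjacent to $x$, which is unmarked by (M1). Let $y$ be the second unmarked neighbor of $a$. We take $S=\{\ell\}$. Then $\ell$ forces $x$, and $a$ forces $y$. In particular, $S$ is admissible.

The unit $\{x,\ell\}$ has value~$18$, and $y$ lies in another unit. If that unit has value at least~$10$, then $g\ge 28$ by Claim~\ref{c:gain}. So we may assume that $y$ is a stranded support vertex. Its value is~$6$, and $a$ is its only neighbor in $B'$.

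Let $x'$ be the neighbor of $x$ other than $a$ and $\ell$. Since $x\in B'$, we have $x'\ne y$. If $x'\notin B$, then $x'\in K$, because the other two neighbors of $x$ are in $B'$. If $x'\in B$, then $x'$ has a second unmarked neighbor $z\ne x$, and $z\in K$. Here $z\ne\ell$, and $z\ne y$ because $x'\ne a$. In either case $K$ contains a third unit, and so $g\ge 18+6+6>28$.

\smallskip
\emph{Case~2. No unmarked support vertex has a marked neighbor.} Since $G$ is connected, some marked vertex $a$ has unmarked neighbors, say $x$ and $y$. Neither is a support vertex, so $S=\{x\}$ is admissible. The vertex $a$ forces $y$. Each of $x$ and $y$ is a unit of value at least~$10$. By the assumption of this case, every unit has value at least~$8$. Hence $g\ge 28$ if $K\ne\{x,y\}$.

Suppose that $K=\{x,y\}$. If a vertex of $B$ is adjacent to one of $x$ and $y$, then its second unmarked neighbor lies in $K$. Thus $x$ and $y$ have the same neighbors in $B$. They are not twins, so one of them, say $y$, has a neighbor outside $B'$. By (M2), $N(y)=\{a,y_1,y_2\}$ with $y_1,y_2\notin B'$.

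The vertex $a$ has no neighbor outside $B'$. So the only possible triangle through $y$ is $yy_1y_2$, and this triangle is not lost. Hence $f(y)=2$, and $y$ has value~$14$. Further, $x$ is not adjacent to $y$ and has the same neighbors in $B$ as $y$, so $a$ is the only neighbor of $x$ in $B'$. Therefore $x$ is a leaf, or it has two neighbors outside $B'$, in which case $f(x)=2$ by the argument just given. Either way $x$ has value~$14$, and $g\ge 28$.

\smallskip
Finally, let $G$ be cubic and $B'=V(G)$. Then Case~2 applies and $K=U$. We showed that $K=\{x,y\}$ implies $B'\ne V(G)$, so $|U|\ge 3$. Each marked vertex has an even number of neighbors in $U$, so $3|U|-2e(U)$ is even. Hence $|U|$ is even, and $|U|\ge 4$. By~(\ref{e:noleaf}), $g\ge 40$.~\smallqed

\medskip
We prove Theorem~\ref{t:marked} by induction on the number of unmarked vertices. If $B=V(G)$, then $\mZ(B)=\mw(B)=0$. Otherwise, take the set given by Claim~\ref{c:move}. By~(\ref{e:step}) and the induction hypothesis,
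\[
28\mZ(B)\le 28\mZ(B')+28\le \mw(B')+28\le \mw(B).
\]
If $G$ is cubic, we save $12$ in the second inequality when $B'\ne V(G)$, and in the third when $B'=V(G)$.~\QED

\subsection{The first marked vertices}

We return to the smallest counterexample $G$ to Theorem~\ref{t:main}, which is reduced by Section~\ref{S:reduced}. We apply Section~\ref{S:gain} with $B=\emptyset$. If $S$ is a nonempty admissible set with gain $g$, then~(\ref{e:step}) and Theorem~\ref{t:marked} give
\begin{equation}
\label{e:start}
28Z(G)\le \w(G)+28|S|-g.
\end{equation}
If $G$ is cubic and $B'\ne V(G)$, the right-hand side may be lowered by~$12$. Since $B=\emptyset$, every lost triangle has at least two vertices in $K$, and so all three of its edges are counted by $\mu$. Hence $\mu-\theta\ge\frac{2}{3}\mu$.

\begin{claim}
\label{c:cubic}
The graph $G$ is cubic.
\end{claim}
\proof
If $G$ has a leaf $\ell$, take $S=\{\ell\}$. The leaf forces its neighbor, so $g\ge 18$ by Claim~\ref{c:gain}. Then~(\ref{e:start}) gives $28Z(G)\le\w(G)+10$, a contradiction.

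Hence $G$ has no leaf. If $G$ has a vertex $v$ of degree~$2$, let $S$ consist of $v$ and one of its neighbors. Then $N[v]\subseteq K$, so $|K|\ge 3$ and $\mu\ge 3$. By~(\ref{e:noleaf}), $g\ge 30+2\times 2=34$. Then~(\ref{e:start}) gives $28Z(G)\le\w(G)+22$, again a contradiction.~\smallqed

\medskip
Now let $S$ consist of any vertex $v$ and two of its neighbors, so that $N[v]\subseteq K$. Since $G\ne K_4$, at least seven edges meet $N[v]$. Thus $\mu\ge 7$, and $\mu-\theta\ge 5$. By~(\ref{e:noleaf}), $g\ge 10|K|+10$.

If $B'=V(G)$, then $|K|\ge 6$, and~(\ref{e:start}) gives $28Z(G)\le\w(G)+84-70$. If $B'\ne V(G)$, then $|K|\ge 4$, and the sharper form of~(\ref{e:start}) gives
\[
28Z(G)\le\w(G)+84-50-12=\w(G)+22.
\]
In neither case is $G$ a counterexample. This proves Theorem~\ref{t:main}, and with it Theorem~\ref{t:upper}.~\QED

\section{The extremal graphs}

Let $X$ be the graph obtained from $K_{3,3}$ by subdividing one edge. Its vertices are $r,u,v,a_1,a_2,b_1,b_2$, and its edges are $ru$, $rv$, $ub_i$, $va_i$ and $a_ib_j$ for $i,j\in\{1,2\}$. We call $r$ its \emph{root}.

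For $k\ge 0$, take copies $F_1,\ldots,F_k$ of $K_{2,3}$, and $2k+1$ further vertices $h_0,\ldots,h_k,h'_1,\ldots,h'_k$, which we call \emph{hubs}. For each $i$, join the three vertices of degree~$2$ in $F_i$ to $h_{i-1}$, $h_i$ and $h'_i$, respectively. Then, as long as some hub has degree less than~$3$, join it to the root of a new copy of $X$. This uses $3(2k+1)-3k=3k+3$ copies of $X$. The resulting graph $G_k$ is connected and cubic, and it has order
\[
n=5k+(2k+1)+7(3k+3)=28k+22.
\]
See Figure~\ref{f:Gk}. The graph $G_0$ is one of the cubic graphs with $Z(G)=\frac{1}{2}n$ in~\cite{BrBr21}.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[thick,scale=.8,
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=1.8mm},
 hub/.style={circle,fill=black,inner sep=0pt,minimum size=2mm},
 box/.style={rectangle,draw,inner sep=2pt,font=\scriptsize}]
\begin{scope}[xshift=-5cm,yshift=-0.9cm]
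\node[vx,label=above:$r$] (r) at (0,1.6) {};
\node[vx,label=left:$u$] (u) at (-0.9,0.9) {};
\node[vx,label=right:$v$] (v) at (0.9,0.9) {};
\node[vx,label=above right:$b_1$] (b1) at (-0.6,0) {};
\node[vx,label=left:$b_2$] (b2) at (-1.2,-0.9) {};
\node[vx,label=below:$a_1$] (a1) at (0.6,0) {};
\node[vx,label=right:$a_2$] (a2) at (1.2,-0.9) {};
\draw (u)--(r)--(v) (b1)--(u)--(b2) (a1)--(v)--(a2)
      (a1)--(b1)--(a2)--(b2)--(a1);
\end{scope}
\node[hub] (h0) at (0,0) {};   \node[box] (F1) at (1.3,0) {$K_{2,3}$};
\node[hub] (h1) at (2.6,0) {}; \node[box] (F2) at (3.9,0) {$K_{2,3}$};
\node[hub] (h2) at (5.2,0) {};
\node[hub] (g1) at (1.3,-1) {}; \node[hub] (g2) at (3.9,-1) {};
\draw (h0)--(F1)--(h1)--(F2)--(h2) (F1)--(g1) (F2)--(g2);
\foreach \p/\x/\y in {h0/-0.8/0.6,h0/-0.8/-0.6,h1/2.6/1,h2/6/0.6,h2/6/-0.6,
                      g1/0.8/-1.8,g1/1.8/-1.8,g2/3.4/-1.8,g2/4.4/-1.8}
 {\node[box] (tmp) at (\x,\y) {$X$}; \draw (\p)--(tmp);}
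\end{tikzpicture}
\caption{The graph $X$, and the graph $G_2$ with its hubs in black}
\label{f:Gk}
\end{center}
\end{figure}

\noindent\textbf{Proof of Theorem~\ref{t:lower}.}
Let $A$ be the adjacency matrix of $G_k$, modified by placing $-1$ on the diagonal at the vertices $r$, $u$ and $v$ of every copy of $X$. Deleting the rows and columns of the hubs leaves a block diagonal matrix, with one block for each $F_i$ and one for each copy of $X$.

The block of $F_i$ has rank~$2$. Consider the block of a copy of $X$, and write $e_x$ for the unit vector of a vertex $x$. The rows of $a_1$ and $a_2$, the rows of $b_1$ and $b_2$, and the row of $r$ are, respectively,
\[
\alpha=e_v+e_{b_1}+e_{b_2},\qquad \beta=e_u+e_{a_1}+e_{a_2},\qquad \rho=e_u+e_v-e_r.
\]
The row of $u$ is $\alpha-\rho$, and the row of $v$ is $\beta-\rho$. So this block has rank at most~$3$.

Restoring one row and one column raises the rank by at most~$2$. Hence
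\[
{\rm rank}(A)\le 2k+3(3k+3)+2(2k+1)=15k+11,
\]
and so $M(G_k)\ge n-(15k+11)=13k+11$.

We recall why $M(G)\le Z(G)$ holds for every graph~\cite{AIM08}. If a null vector of a matrix with graph $G$ vanishes at a vertex and at all but one of its neighbors, then it vanishes at the remaining neighbor. A null vector that vanishes on a zero forcing set is therefore zero, which gives the inequality. Together with Theorem~\ref{t:upper}, we obtain
\[
13k+11\le M(G_k)\le Z(G_k)\le \frac{13(28k+22)+22}{28}=13k+11.
\]
This proves Theorem~\ref{t:lower}. Corollary~\ref{c:z} follows from Theorems~\ref{t:upper} and~\ref{t:lower} and the inequality $M(G)\le Z(G)$.~\QED

\section{Concluding remarks}

We have shown that the optimal constant in the problem of Gir\~ao, M\'esz\'aros and Smith is $\frac{13}{28}$. In particular, a connected subcubic graph with $Z(G)\ge\frac{1}{2}n$ has at most $22$ vertices, and $G_0$ shows that this order occurs.

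The result can also be stated in terms of domination. The \emph{Z-Grundy domination number} of a graph is the length of a longest vertex sequence in which each vertex has a neighbor that the earlier vertices do not dominate. For a graph without isolated vertices it equals $n-Z(G)$; see~\cite{BrEtAl17}. Thus it is at least $\frac{1}{28}(15n-22)$ for every connected subcubic graph of order $n\ge 2$ other than $K_4$ and $K_{3,3}$, and this bound is sharp.

Our theorems do not determine $z_\Delta$ for $\Delta\ge 4$, but the construction gives a lower bound. Take $h$ hubs and $(\Delta-1)h+1$ copies of $K_{\Delta-1,\Delta}$. Connect them in a tree-like fashion, so that each hub is adjacent to a vertex of degree $\Delta-1$ in each of $\Delta$ copies and no vertex is joined to two hubs. The resulting graph has order $(2\Delta^2-3\Delta+2)h+2\Delta-1$, and its adjacency matrix has rank at most $2\Delta h+2$. Together with Theorem~\ref{t:ACDP}, this gives
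\[
1-\frac{2\Delta}{2\Delta^2-3\Delta+2}\le z_\Delta\le 1-\frac{1}{\Delta-1}.
\]
For $\Delta=3$ the lower bound is $\frac{5}{11}$, and the copies of $X$ raise it to $\frac{13}{28}$. We leave open whether the lower bound is the exact value of $z_\Delta$ for $\Delta\ge 4$.

\begin{thebibliography}{99}

\bibitem{AIM08}
AIM Minimum Rank--Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs. \emph{Linear Algebra Appl.} \textbf{428} (2008), 1628--1648.

\bibitem{AmCaDaPe15}
D. Amos, Y. Caro, R. Davila, and R. Pepper, Upper bounds on the $k$-forcing number of a graph. \emph{Discrete Appl. Math.} \textbf{181} (2015), 1--10.

\bibitem{BrBr21}
B. Bre\v{s}ar and S. Brezovnik, Grundy domination and zero forcing in regular graphs. \emph{Bull. Malays. Math. Sci. Soc.} \textbf{44} (2021), 3637--3661.

\bibitem{BrEtAl17}
B. Bre\v{s}ar, Cs. Bujt\'as, T. Gologranc, S. Klav\v{z}ar, G. Ko\v{s}mrlj, B. Patk\'os, Zs. Tuza, and M. Vizer, Grundy dominating sequences and zero forcing sets. \emph{Discrete Optim.} \textbf{26} (2017), 66--77.

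\bibitem{BuGi07}
D. Burgarth and V. Giovannetti, Full control by locally induced relaxation. \emph{Phys. Rev. Lett.} \textbf{99} (2007), 100501.

\bibitem{CaPe15}
Y. Caro and R. Pepper, Dynamic approach to $k$-forcing. \emph{Theory Appl. Graphs} \textbf{2} (2015).

\bibitem{ChShZh26}
K. Cheng, C. Shen, and L. Zhang, A one-third bound for domination in cubic graphs of girth at least six. arXiv:2611.30512 (2026).

\bibitem{DoHe24}
P. Dorbec and M. A. Henning, The $\frac{1}{3}$-conjectures for domination in cubic graphs. \emph{J. Graph Theory} (2026); arXiv:2401.17820.

\bibitem{GeRa18}
M. Gentner and D. Rautenbach, Some bounds on the zero forcing number of a graph. \emph{Discrete Appl. Math.} \textbf{236} (2018), 203--213.

\bibitem{GiMeSm18}
A. Gir\~ao, G. M\'esz\'aros, and S. G. Z. Smith, On a conjecture of Gentner and Rautenbach. \emph{Discrete Math.} \textbf{341} (2018), 1094--1097.

\bibitem{HoLiSh22}
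L. Hogben, J. C.-H. Lin, and B. L. Shader, \emph{Inverse Problems and Zero Forcing for Graphs}. Mathematical Surveys and Monographs 270, American Mathematical Society, 2022.

\bibitem{KlWe91}
D. J. Kleitman and D. B. West, Spanning trees with many leaves. \emph{SIAM J. Discrete Math.} \textbf{4} (1991), 99--106.

\end{thebibliography}

\end{document}
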